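\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\Gap}{\textsc{GapTN}}
\newcommand{\Exact}{\textsc{ExactTN}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\title{\#P-Hardness and Near-Optimal Treewidth Lower Bounds\\ for Tensor Network Approximation}
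\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given the nonzero entries of a tensor and a graph $G$, how well can the tensor be approximated by a tensor network on $G$ of rank $k$? Mahankali, Woodruff and Zhang gave a bicriteria $(1+\eps)$-approximation algorithm whose running time and output size grow as $k^{O(w)}$, where $w$ is the treewidth of the line graph of $G$. We show that this dependence is essentially necessary, under worst-case assumptions.

On the square grid with $k=2$, estimating the optimal error is \#P-hard under randomized reductions. This remains true if the estimate may be off by any polynomial factor and need only be attained by some network of polynomial size, on any graph. Even without noise, the rank cannot be approximated to a polynomial factor within the polynomial hierarchy, unless the hierarchy collapses. Under the randomized Exponential Time Hypothesis, \emph{every} graph requires time or size $k^{\Omega(w/\log w)}$, and every planar graph requires $k^{\Omega(w)}$. Consequently, a class of graphs admits polynomial bicriteria estimation exactly when its degree and treewidth are bounded. For algorithms that return a network on $G$ without reporting its error, we prove hardness assuming local pseudorandom generators.

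The main technique is a Nisan--Wigderson reconstruction for real-valued functions. A real tensor network cannot round, so its entries need not be pseudorandom. We use the relative error guarantee instead, to learn a counting function one scale at a time.
\end{abstract}

\section{Introduction}

Low rank approximation replaces a large array by a few small factors. For a tensor, the factors are arranged on a graph, and the choice of graph matters. Paths give the Tensor Train decomposition, trees give the hierarchical Tucker decomposition, and grids give the projected entangled pair states (PEPS) used in many-body physics. Graphs with cycles can represent some tensors with far fewer parameters than trees \cite{YL18}.

For trees there are efficient algorithms with relative error guarantees \cite{Ose11,Gra10,MWZ22,CC26}. For other graphs, the known guarantees come from converting the graph to a tree, at a cost exponential in its width. This work asks whether any method can avoid that cost. We begin with the definitions.

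\begin{definition}[Tensor Network]
A \textbf{tensor network} is a multigraph with $q$ dangling edges, a dimension on every edge, and a real tensor at every vertex with one mode per incident edge. It represents the $q$-mode tensor obtained by multiplying the vertex tensors and summing over the indices of the non-dangling edges. Its \textbf{size} is the number of edges plus the total number of entries of the vertex tensors.

Let $G$ be a connected simple graph on $q$ vertices. A \textbf{$G$-network of rank $k$} is a network on $G$ in which every edge has dimension at most $k$ and every vertex has one dangling edge, of dimension $n$.
\end{definition}

\begin{definition}[Optimal Errors]
Let $A\in\R^{n\times\cdots\times n}$ have $q$ modes. We write $\OPT_{G,k}(A)$ for the infimum of $\|A-B\|_F$ over $G$-networks $B$ of rank $k$. We write $\err_S(A)$ for the same infimum over all networks $B$ of size at most $S$, on any graph.
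\end{definition}

The relevant width of $G$ is its \emph{contraction complexity} $\cc(G)$, the treewidth of its line graph. With $\deg(G)$ the maximum degree, it satisfies \cite{MS08}
\begin{equation}\label{eq:cc}
\max\Big\{\deg(G)-1,\ \frac{\tw(G)-1}{2}\Big\}\le\cc(G)\le\deg(G)(\tw(G)+1)-1.
\end{equation}
Mahankali, Woodruff and Zhang \cite{MWZ22} compute a tree network with error at most $(1+\eps)\OPT_{G,k}(A)$ in time $O(q\cdot\nnz(A))+n\cdot\poly(q/\eps)\,k^{O(\deg(G)\tw(G))}$, where $\nnz(A)$ counts nonzero entries. The second term also bounds the size of the output. The exponent enters through a contraction order for $G$, so it can be taken to be $O(\cc(G))$.

We prove lower bounds for a much weaker task than theirs. The tensor is given as a list of its nonzero rational entries, and $|A|$ denotes the bit length of the input.

\begin{problem}[$\Gap(\alpha,S)$]
Given $G$, $k$, $A$ and a rational $\tau\ge0$, accept if $\OPT_{G,k}(A)\le\tau$, and reject if $\err_S(A)>\alpha\tau$.
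\end{problem}

\begin{problem}[$\Exact(S)$]
Given $G$, $k$ and $A$, accept if $A$ is a $G$-network of rank $k$, and reject if $\err_S(A)>0$.
\end{problem}

Either answer is allowed on other inputs, and randomized algorithms may err with probability $1/3$. Both problems become easier as $\alpha$ and $S$ grow.

Suppose a bicriteria algorithm finds a network $B$ of size $S$ with $\|A-B\|_F\le\alpha\,\OPT_{G,k}(A)$ and reports this error. Comparing the error with $\alpha\tau$ solves $\Gap(\alpha,S)$. The algorithm of \cite{MWZ22} is of this kind, since the error of a tree network is easy to compute.

\subsection{Our Contributions}

Table~\ref{tab:results} compares our results with the known upper bound.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Work & Graphs & Assumption & Bound\\ \hline
\cite{MWZ22} & all & none & time and size $k^{O(\cc(G))}$ suffice\\ \hline
Theorem~\ref{thm:grid} & grids, $n=k=2$ & none & polynomial gaps are \#P-hard\\ \hline
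Theorem~\ref{thm:eth} & all & randomized ETH & time or size $k^{\Omega(\cc(G)/\log\cc(G))}$\\ \hline
Theorem~\ref{thm:eth} & planar & randomized ETH & time or size $k^{\Omega(\cc(G))}$\\ \hline
Theorem~\ref{thm:search} & large treewidth & local generators & rank $k^{O(1)}$ cannot be found\\ \hline
\end{tabular}
\caption{Bicriteria tensor network approximation. Bounds in terms of $k$ omit factors polynomial in $q$, $n$, $1/\eps$ and the input length.}
\label{tab:results}
\end{table}

\subsubsection{Hardness on the Grid}

\begin{theorem}\label{thm:grid}
Fix a constant $C\ge1$, and consider square grids $G$ on $q$ vertices with $n=k=2$.
\begin{enumerate}
\item[(a)] $\Gap(q^C,q^C)$ is \#P-hard under randomized polynomial time Turing reductions.
\item[(b)] If $\Exact(q^C)$ is solved by a randomized polynomial time algorithm, or by any language in the polynomial hierarchy, then the polynomial hierarchy collapses.
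\end{enumerate}
\end{theorem}

Part (b) rules out approximating the least rank of a PEPS representation of an explicit tensor to within any factor polynomial in $q$. It also shows that, unless the hierarchy collapses, having low PEPS rank admits no efficiently checkable certificate, even with this much slack.

\subsubsection{A Lower Bound for Every Graph}

The randomized Exponential Time Hypothesis (ETH) asserts that, for some $\eta>0$, no bounded-error algorithm decides 3-CNF formulas with $\ell$ clauses in time $O(2^{\eta\ell})$ \cite{IPZ01}. We only use the corresponding statement for counting satisfying assignments.

\begin{theorem}\label{thm:eth}
Assume randomized ETH. There is an absolute constant $c>0$ such that the following holds. Let $a,x\ge1$, and let $G$ be a fixed graph with $w=\cc(G)\ge32a^2$. Suppose a randomized algorithm solves $\Gap(\alpha,S)$ on $G$, with $\alpha=S=n^ak^x$, in time $O(|A|^an^ak^x)$. Then
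\[
x\ge\frac{c\,w}{a\log w}.
\]
If $G$ is planar, then $x\ge c\,w/a$.
\end{theorem}

Thus the exponent obtained in \cite{MWZ22} is optimal up to a constant factor on every planar graph, and up to a logarithmic factor on every graph. For PEPS on an $L\times L$ grid the cost is $k^{\Theta(L)}$.

\begin{corollary}[Dichotomy]\label{cor:dich}
Assume randomized ETH, and let $\mathcal C$ be any class of connected graphs. The following are equivalent.
\begin{enumerate}
\item For some constant $C$, $\Gap((qnk)^C,(qnk)^C)$ can be solved on $\mathcal C$ in randomized time $\poly(|A|,q,n,k)$.
\item The graphs in $\mathcal C$ have bounded degree and bounded treewidth.
\end{enumerate}
\end{corollary}

\subsubsection{Algorithms That Do Not Report Their Error}

An algorithm could return a network that is too expensive to contract, and so never learn its own error. We treat this case under a cryptographic assumption. A \emph{local generator} is a family of maps $\{0,1\}^n\to\{0,1\}^{n^2}$ in which each output bit depends on $O(1)$ input bits, and whose output no polynomial size circuit distinguishes from uniform with non-negligible advantage. The existence of such maps is a standard assumption \cite{Gol00,App13}.

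\begin{theorem}\label{thm:search}
Assume that a local generator exists. For all $C,d_0\ge1$ there is $w_0$ such that the following holds for every fixed $G$ with $\deg(G)\le d_0$ and $\tw(G)\ge w_0$. No randomized $\poly(|A|,n,k)$ time algorithm, given the entries of a nonzero $G$-network $A$ of rank $k$, finds a rational $G$-network $B$ of rank $k^C$ with $\|A-B\|_F<\|A\|_F/2$.
\end{theorem}

\paragraph{Techniques.}
The input is an explicit tensor, so a reduction cannot simply hand over a network that is hard to contract. It must first compute every entry. We therefore use an algorithm for $\Gap$ to \emph{learn} a counting function $f$. We fill a tensor with values of $f$ at points taken from a Nisan--Wigderson design. This tensor has a small network, whereas a tensor with many random entries does not. The difference should let us predict $f$.

For Boolean functions this is a known route. Here the values of $f$ are large integers, and a real network has no evident way to extract a bit from one. Telling $f(z)$ from a random number is of little use, since a test could do so by checking parity.

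We use the scale invariance of relative error. Suppose we can predict most values of $f$ to within $R$. Then one of $O(\alpha)$ equally spaced candidates is within $O(R/\alpha)$ of the truth. Tensors filled with these good candidates are accepted, while tensors that mix in distant candidates at random are rejected. Boosting turns this into a predictor with error $R/2$, and repetition gives $f$ exactly. Self-reducibility then lets us evaluate an exponentially large sum, one variable at a time.

Theorem~\ref{thm:eth} also requires all of this to fit in $G$ with only linear overhead. For this we compute the design by an interleaved Reed--Solomon code, using one round of all-to-all communication, and route that communication through $G$.

\begin{remark}[Scope]
Theorems~\ref{thm:grid}(a) and \ref{thm:eth} use thresholds $\tau$ far smaller than $\|A\|_F$. They concern relative error, and do not address additive error $\eps\|A\|_F$. The hard tensors are sparse, and many of their modes may be supported on a single index. We do not know how to base Theorem~\ref{thm:search} on a worst-case assumption, or how to remove the logarithm in Theorem~\ref{thm:eth}.
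\end{remark}

\subsection{Comparison to Prior Work}

\paragraph{Upper bounds.}
For Tensor Trains, Cedillo Vayson de Pradenne and Cotler \cite{CC26} achieve relative error $1+\eps$ with rank $O(k/\eps)$, independent of $q$. Caro, McHugh and Strelchuk \cite{CMS26} learn tensor network states on general graphs from copies of the state, at a cost exponential in parameters bounded by $O(\cc(G))$. They ask for lower bounds and for the relation between learning and contraction. Our results give such a relation for explicit classical inputs. They do not settle the question for tomography.

\paragraph{Lower bounds.}
Contracting a given PEPS is \#P-hard \cite{SWVC07}. There the network is the input, and it describes an object that is too large to write down. Ranks of rational unfoldings show that \emph{tree} outputs must sometimes be large, but say nothing about other outputs. The hardness results in \cite{SWZ19,MWZ22} concern exact output rank or approximation factors close to $1$. We know of no earlier lower bound for explicit inputs that allows both the error and the size to grow by arbitrary polynomial factors.

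\paragraph{Methods.}
The outline of our reduction comes from the study of circuit minimization. Distinguishers yield learning algorithms through the Nisan--Wigderson generator \cite{NW94,CIKK16}, and learning combines with self-reducibility to evaluate hard functions \cite{IW01,TV07}. These ideas give hardness of minimizing Boolean circuits with powerful oracle gates \cite{ABK06,IKV18}. Kumar, Ramya, Saptharishi and Tengse \cite{KRST22} prove a related algebraic statement about polynomial equations for VNP.

Our boosting step resembles the pseudoentropy argument of Vadhan and Zheng \cite{VZ12}. Locating a hidden value from coarse to fine with a distinguisher also appears in lattice cryptography \cite{PRS17}. The use of flows to reach every graph follows Marx \cite{Mar10} and Curticapean, D\"oring, Neuen and Wang \cite{CDNW25}, whose bounds lose the same logarithm. Theorem~\ref{thm:search} is a natural proofs argument \cite{RR97}, and local generators were applied to hardness of learning in \cite{DV21}. The new ingredients are the real-valued reconstruction from relative error and its implementation with linear overhead in a prescribed graph.

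\appendix
\section*{Table of Contents for the Appendices}
\begin{itemize}
\item Section~\ref{sec:prelim} contains lemmas on random tensors, self-correction and routing.
\item Section~\ref{sec:sums} shows how a tester for tensor networks evaluates exponential sums.
\item Sections~\ref{sec:grid}, \ref{sec:eth} and \ref{sec:search} prove Theorems~\ref{thm:grid}, \ref{thm:eth} and \ref{thm:search}, respectively.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. For a polynomial $\Pi$, let $\|\Pi\|_1$ be the sum of the absolute values of its coefficients.

\subsection{Tensors with Random Entries}

We use Warren's theorem, in the form that allows zero signs \cite{War68,PR93}: $t\ge v$ real polynomials of degree at most $d$ in $v$ variables realize at most $(8edt/v)^v$ sign vectors in $\{-,0,+\}^t$.

\begin{lemma}\label{lem:random}
There is an absolute constant $C_0$ such that the following holds. Let $I$ be a set of at least $C_0S^2$ entry positions. For each $i\in I$, independently choose $A_i$ uniformly from two fixed reals at distance at least $\Delta$. Fix the other entries arbitrarily. Then $\err_S(A)\ge\Delta\sqrt{|I|}/4$ with probability at least $11/12$.
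\end{lemma}

\begin{proof}
Let $t=|I|$, and let $m_i$ be the midpoint of the two values at position $i$. There are $S^{O(S)}$ choices for the graph and dimensions of a network of size at most $S$. For each choice, the entries of the represented tensor $B$ are polynomials of degree at most $S$ in at most $S$ variables. So $(B_i-m_i)_{i\in I}$ has at most $t^{O(S)}$ sign vectors in total.

By Hoeffding's inequality, a fixed sign vector differs from that of $(A_i-m_i)_{i\in I}$ in fewer than $t/4$ places with probability at most $e^{-t/8}$. For large $C_0$ we have $t^{O(S)}e^{-t/8}\le1/12$. Outside this event, every $B$ satisfies $|A_i-B_i|\ge\Delta/2$ in at least $t/4$ places.
\end{proof}

\subsection{Self-Correction over the Integers}

Throughout, $D$ is an integer larger than a suitable absolute constant, and $M=2^{D^2}$. The next lemma is the usual self-correction of polynomials \cite{GS92}, followed by Chinese remaindering.

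\begin{lemma}\label{lem:correct}
Let $f\in\Z[z_1,\dots,z_s]$ have degree at most $D$, where $s\le D$, and suppose $|f|\le M$ on $\{0,\dots,D^3\}^s$. Suppose that for each prime $p\in[4D,D^3]$ we have a program that agrees with $f$ on $99\%$ of $\{0,\dots,p-1\}^s$. Then $f$ can be evaluated at any point of $\{0,\dots,D^3\}^s$, with error probability $\zeta$, using $\poly(D)\log(1/\zeta)$ time and calls to the programs.
\end{lemma}

\begin{proof}
Fix $z$ and $p$, and choose $v\in\F_p^s$ uniformly. Each point $z+uv$ with $u\ne0$ is uniform in $\F_p^s$. With probability at least $0.9$, the program errs on at most $(p-1)/10$ of these points. Since $(p-1)/5<p-1-D$, Reed--Solomon decoding then recovers the restriction of $f \bmod p$ to the line, and hence $f(z)\bmod p$. Repeat and take the majority. By Chebyshev's bound the product of the primes is $2^{\Omega(D^3)}>2M$, so the residues determine $f(z)$.
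\end{proof}

\subsection{Routing}

A vertex set $W$ is \emph{well-linked} if any two subsets of $W$ of the same size $t$ are joined by $t$ vertex-disjoint paths. Every graph $H$ has a well-linked set of size at least $\tw(H)$ \cite{Ree97,HW17}, and subsets of well-linked sets are well-linked.

We also use approximate max-flow min-cut theorems. Place $w$ terminals at vertices of a graph, possibly several at one vertex, with unit demand between every two. Suppose the demand across each cut is at most $\phi$ times the number of edges in the cut. Then all demands can be routed fractionally with load $O(\phi\log w)$ on every edge \cite{LLR95,AR98}. In planar graphs, load $O(\phi)$ suffices for such product demands \cite{KPR93}.

\begin{lemma}\label{lem:route}
Let $w=\cc(G)\ge2$. One can place $w$ terminals in $G$, at most $\sqrt{2w}$ at each vertex, and route one unit of flow between every two terminals with load at most $\rho$ on each edge. Here $\rho=O(w\log w)$, and $\rho=O(w)$ if $G$ is planar.
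\end{lemma}

\begin{proof}
Take $w$ edges of $G$ that are well-linked in its line graph. Every simple graph with at most $w$ edges has a vertex of degree at most $\sqrt{2w}$. Repeatedly remove such a vertex from the graph formed by the chosen edges, and place one terminal there for each edge removed with it.

Consider a cut with $t\le w/2$ terminals on its smaller side. In the line graph, there are $t$ disjoint paths from the edges of these terminals to the edges of $t$ terminals on the other side. Each path is a connected set of edges of $G$ that touches both sides, so it contains an edge of the cut. The cut therefore has at least $t$ edges, while the demand across it is at most $tw$. Apply the flow theorems with $\phi=w$.
\end{proof}

An index can be carried along a path by multiplying the tensors on the path by identity matrices. Now suppose that, in a network on the terminals, every pair shares at most $b$ bits. Distribute those bits among the flow paths in proportion to their weights, rounding up. This gives a network on $G$ with at most $\rho b+O_G(1)$ bits on each edge.

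\section{Evaluating Sums with a Tester}\label{sec:sums}

Fix $N$ entry positions of a tensor and identify them with $[N]$. A vector in $\R^N$ stands for the tensor that is zero elsewhere.

\begin{definition}[Tester]
An $(\alpha,S)$-\textbf{tester} for a family of tensors is a procedure that takes a pair $(A,\tau)$. It accepts with probability at least $2/3$ if $\|A-T\|_F\le\tau$ for some $T$ in the family. It accepts with probability at most $1/3$ if $\err_S(A)>\alpha\tau$.
\end{definition}

An algorithm for $\Gap(\alpha,S)$ is a tester for any family of $G$-networks of rank $k$. An algorithm for $\Exact(S)$ is such a tester on inputs with $\tau=0$. We assume $\alpha\ge1$, and we stop the algorithm if it exceeds its time bound.

\begin{definition}[Designs and Probe Tensors]
A \textbf{design with overlap $m\ge1$} consists of maps $c_1,\dots,c_s:[N]\to\Gamma$, with $|\Gamma|\le N$, such that any two distinct $i,i'$ satisfy $c_e(i)=c_e(i')$ for at most $m$ values of $e$.

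Let $\Sigma=\{0,\dots,p-1\}$ and $f:\Sigma^s\to\Z$. A \textbf{seed} $\sigma$ is a list of tables $\sigma_e:\Gamma\to\Sigma$. It defines points $z^\sigma(i)=(\sigma_1(c_1(i)),\dots,\sigma_s(c_s(i)))$ and the \textbf{probe tensor} $T^\sigma(i)=f(z^\sigma(i))$.
\end{definition}

In this section we fix a design, given as a table, and an $(\alpha,S)$-tester for all probe tensors of the function at hand. A call to the tester or to a given subroutine counts as one step.

\subsection{Selecting Among Candidates}

Suppose each $z\in\Sigma^s$ comes with a nonempty set $Y(z)$ of at most $K$ rational candidates for $f(z)$. Let $y^*(z)$ be a candidate closest to $f(z)$. Fix a rational $\delta\ge0$, and call $z$ \emph{active} if $|y^*(z)-f(z)|\le\delta$. Let $B$ bound the bit lengths of all these numbers.

\begin{lemma}[Selection]\label{lem:select}
Let $\Delta>8\alpha\delta$, and let $\beta\in(0,1)$ satisfy $\beta N\ge4C_0S^2$. There is an integer-valued score $g(z,y)$ with the following properties.
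\begin{enumerate}
\item For all but a $\beta$ fraction of $z\in\Sigma^s$, either $z$ is not active, or every maximizer $y$ of $g(z,\cdot)$ on $Y(z)$ satisfies $|y-y^*(z)|<\Delta$.
\item The score is computed by a deterministic program of size and running time $\poly(N,p^m,s,B,1/\beta,\log K)$. The program calls only the tester, with stored random coins. If $\delta=0$, all calls have $\tau=0$.
\item Given subroutines for $f$ and $Y$, the program can be constructed with failure probability $\zeta$ in time $\poly(N,p^m,s,B,1/\beta,K,\log(1/\zeta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\beta/(32N)$. We build $g$ as a sum of $\{0,1\}$-valued tests $h(z,y)$, starting from $g=0$.

If $z$ is active, let $Y'(z)$ consist of $y^*(z)$ and the candidates at distance at least $\Delta$ from it. Otherwise let $Y'(z)=\{y^*(z)\}$. Let $\pi_z$ be the distribution on $Y'(z)$ with $\pi_z(y)$ proportional to $(1+\theta)^{g(z,y)}$. For uniform $z$, define
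\[
\Phi(g)=\E_z\ln\frac1{\pi_z(y^*(z))},\qquad
\adv(h)=\E_z\,\E_{y\sim\pi_z}\big[h(z,y^*(z))-h(z,y)\big].
\]

\paragraph{Part 1: A test with advantage lowers the potential.}
We have $\Phi\ge0$ and $\Phi(0)\le\ln K$. Put $\eta=\ln(1+\theta)\in[\theta/2,\theta]$. If $\adv(h)\ge\theta$, then Hoeffding's lemma gives
\[
\Phi(g+h)-\Phi(g)=\E_z\ln\E_{y\sim\pi_z}e^{\eta(h(z,y)-h(z,y^*(z)))}
\le-\eta\,\adv(h)+\frac{\eta^2}{8}\le-\frac{\theta^2}{4}.
\]
So at most $4\theta^{-2}\ln K$ such tests can be added. We show that one exists whenever $g$ violates property 1.

\paragraph{Part 2: The tester separates two distributions.}
At each $z$ where the conclusion of property 1 fails, another element of $Y'(z)$ scores at least as much as $y^*(z)$. Hence $\pi_z(y^*(z))\le1/2$ there. If property 1 is violated, it follows that
\begin{equation}\label{eq:mass}
\E_z\big[1-\pi_z(y^*(z))\big]\ge\beta/2.
\end{equation}

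Choose a uniform seed $\sigma$. Write $z_i=z^\sigma(i)$ and $y_i^*=y^*(z_i)$, and note that each $z_i$ is uniform. Independently for each $i$, draw $y_i\sim\pi_{z_i}$, and then draw $\tilde y_i$ uniformly from $\{y_i^*,y_i\}$. Let $I=\{i:y_i\ne y_i^*\}$. For $0\le j\le N$, define
\[
H_j(i)=\begin{cases}
f(z_i)&i\notin I,\\
\tilde y_i&i\in I,\ i\le j,\\
y_i^*&i\in I,\ i>j.
\end{cases}
\]
Put $\tau=\delta\lceil\sqrt{|I|}\rceil$. Let $\chi(H,I)=1$ if $|I|\ge\beta N/4$ and the tester accepts $(H,\tau)$, and let $\chi(H,I)=0$ otherwise.

By \eqref{eq:mass}, $\E|I|\ge\beta N/2$, so $|I|\ge\beta N/4$ with probability at least $\beta/4$. Condition on any $\sigma$ and $y_1,\dots,y_N$ for which this holds.
\begin{itemize}
\item Every $z_i$ with $i\in I$ is active, so $\|H_0-T^\sigma\|_F\le\tau$. Thus $H_0$ is accepted with probability at least $2/3$.
\item The entries of $H_N$ in $I$ satisfy the hypothesis of Lemma~\ref{lem:random}. With probability at least $11/12$,
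\[
\err_S(H_N)\ge\Delta\sqrt{|I|}/4>2\alpha\delta\sqrt{|I|}\ge\alpha\tau.
\]
Thus $H_N$ is accepted with probability at most $1/12+1/3=5/12$.
\end{itemize}
Therefore
\begin{equation}\label{eq:gap}
\E\big[\chi(H_0,I)-\chi(H_N,I)\big]\ge\frac14\cdot\frac\beta4=\frac\beta{16}.
\end{equation}

\paragraph{Part 3: Extracting a test.}
We define a random test $h$. Choose $j\in[N]$ uniformly. Choose the tester's coins and all cells of the seed except the $s$ cells $\sigma_e(c_e(j))$. On input $z$, the test will fill those cells so that $z_j=z$.

For $i\ne j$, the point $z_i$ depends on at most $m$ coordinates of $z$. For each of its at most $p^m$ possible values, draw $y_i$ and $\tilde y_i$ as above. Store whether $i\in I$, and store the entry $H_j(i)$. This takes at most $Np^m$ records.

On input $(z,y)$, the test reads the records selected by $z$, declares $j\in I$, sets entry $j$ to $y$, and outputs $\chi$. Evaluating it requires neither $f$, nor $Y$, nor the earlier tests.

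For each fixed $z$, the selected records have the same distribution as in Part 2 conditioned on $z_j=z$, and they are independent of $y_j$. The tensors $H_{j-1}$ and $H_j$ differ only when $j\in I$ and $\tilde y_j=y_j$. Hence, for each $j$,
\[
\E\big[\chi(H_{j-1},I)-\chi(H_j,I)\big]=\tfrac12\,\E_h[\adv(h)\mid j].
\]
Averaging over $j$ and using \eqref{eq:gap} gives $\E_h\adv(h)\ge\beta/(8N)=4\theta$. Since $\adv(h)\le1$, we have $\adv(h)\ge3\theta$ with probability at least $\theta$. Together with Part 1, this proves that a score with properties 1 and 2 exists.

\paragraph{Part 4: Construction.}
Given $f$ and $Y$, we can compute $\pi_z$ by listing the candidates. So we can sample tests and estimate their advantages. In each round, sample $O(\theta^{-1}\log(1/\zeta'))$ tests and estimate each advantage to within $\theta$. Add a test whose estimate is at least $2\theta$, and stop if there is none.

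With enough samples, a round fails with probability at most $\zeta'$. If no round fails, every added test has advantage at least $\theta$, and property 1 holds when we stop. Take $\zeta'=\zeta/(1+4\theta^{-2}\ln K)$.
\end{proof}

\subsection{Learning One Scale at a Time}

Let $C_1=1200C_0$.

\begin{lemma}[Refinement]\label{lem:refine}
Suppose $|f|\le M=2^{D^2}$ on $\Sigma^s$, $s\le D$, and $N\ge C_1S^2D^2$. Given a subroutine for $f$, we can construct a program that agrees with $f$ on $99\%$ of $\Sigma^s$ and calls only the tester. With failure probability $\zeta$, the construction takes time $\poly(N,p^m,D,\alpha,\log(1/\zeta))$. The program runs in time $\poly(N,p^m,D,\alpha)$.
\end{lemma}

\begin{proof}
Let $L$ be the power of two in $(32\alpha,64\alpha]$. Put $\beta=1/(100(D^2+2))$ and $R_t=M2^{-t}$. We construct programs $a_t$ such that $|a_t(z)-f(z)|\le R_t$ outside a $t\beta$ fraction of the points. Start with $a_0=0$.

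Given $a_t$, apply Lemma~\ref{lem:select} with
\[
Y(z)=\{a_t(z)+uR_t/L:\ u\in\Z,\ |u|\le L\},\qquad\delta=R_t/L,\qquad\Delta=R_t/4.
\]
Its hypotheses hold by the choices of $L$ and $C_1$. Let $a_{t+1}(z)$ be the smallest maximizer of the resulting score on $Y(z)$. If $|a_t(z)-f(z)|\le R_t$, then $z$ is active. Outside a further $\beta$ fraction of the points, we therefore have $|a_{t+1}(z)-f(z)|<\Delta+\delta\le R_{t+1}$.

The program $a_{t+1}$ evaluates $a_t$ once and the new score $2L+1$ times, so the running time grows additively. All numbers have $O(D^2+\log\alpha)$ bits. After $D^2+2$ steps the error is at most $1/4$ on $99\%$ of the points, and rounding gives $f$.
\end{proof}

\subsection{The Reduction}

Let $\Pi\in\Z[z_1,\dots,z_s]$, let $\kappa\ge2$, and suppose that $s$, $\kappa$, $\deg\Pi$ and $\log\|\Pi\|_1$ are all at most $D$. For $0\le j\le s$, define
\[
f_j(z)=\sum_{u\in\{0,\dots,\kappa-1\}^j}\Pi(u_1,\dots,u_j,z_{j+1},\dots,z_s).
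\]
We regard each $f_j$ as a polynomial in all $s$ variables. Then $f_0=\Pi$, and the constant $f_s$ is the sum that we want to compute.

\begin{proposition}\label{prop:main}
Suppose $N\ge C_1S^2D^2$. Suppose we have an $(\alpha,S)$-tester for all probe tensors of $f_1,\dots,f_s$ whose seeds take values below $D^3$. Then Algorithm~\ref{alg:main} computes $f_s$, with probability at least $0.9$, using $\poly(N,D^m,\alpha)$ time and calls to $\Pi$ and the tester. All queries have $N\cdot\poly(D,\log\alpha)$ bits, apart from the names of the positions.
\end{proposition}

\begin{algorithm}[ht]
\caption{Evaluating a sum with a tester.}\label{alg:main}
\begin{algorithmic}
\Require A subroutine for $\Pi$, a design, and a tester
\Ensure The value $f_s$
\State $P_0\gets$ the subroutine for $\Pi$
\For{$j=1,\dots,s$}
\State Answer a query $f_j(z)$ by $\sum_{u=0}^{\kappa-1}P_{j-1}(z_1,\dots,z_{j-1},u,z_{j+1},\dots,z_s)$
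\For{each prime $p\in[4D,D^3]$}
\State Learn a program for $f_j$ on $\{0,\dots,p-1\}^s$ by Lemma~\ref{lem:refine}
\EndFor
\State $P_j\gets$ the self-corrected evaluator of Lemma~\ref{lem:correct}
\EndFor
\State \Return $P_s(0,\dots,0)$
\end{algorithmic}
\end{algorithm}

\begin{proof}
Each $f_j$ has degree at most $D$. On $\{0,\dots,D^3\}^s$ it is bounded by $\kappa^s2^DD^{3D}\le2^DD^{4D}\le M$. So both lemmas apply. By induction, $P_j$ evaluates $f_j$ at every point of this box, with as small an error probability as we wish.

The evaluator $P_j$ does not call $P_{j-1}$, so the costs of the $s$ rounds add rather than multiply. Taking all error probabilities inverse polynomial in the total running time completes the proof.
\end{proof}

\section{Hardness on the Grid}\label{sec:grid}

\begin{lemma}\label{lem:circuit}
Let $T(i)=\sum_uF(i,u)$, where $i$ and $u$ are bit strings and the integer $F(i,u)$ is computed by a Boolean circuit with $\nu$ gates, inputs and outputs. Then $T$, padded with zeros, is a network of rank $2$ with $n=2$ on any sufficiently large square grid. Side length $O(\nu)$ suffices. The positions of the entries depend only on the wiring of the circuit and the size of the grid.
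\end{lemma}

\begin{proof}
Use gates of fan-in two and explicit copy gates. Replace each gate by the $0/1$ tensor of its input-output relation. The bits of $i$ become dangling edges, the bits of $u$ are summed over, and constant inputs become unit vectors.

Write the output in two's complement as $\sum_t\omega_ty_t$, with bits $y_t$. This is the upper right entry of
\[
\prod_t\begin{pmatrix}1&\omega_ty_t\\0&1\end{pmatrix},
\]
so it is computed by a path of tensors of rank $2$.

The resulting network has $O(\nu)$ vertices, each of degree at most three. It can be drawn in a grid of side $O(\nu)$ with edge-disjoint wires that may cross \cite{BK98}. A crossing is the product of two identity matrices. Give all remaining dangling edges the vector $(1,0)$.
\end{proof}

We use the following design. Let $\F$ be the field with $Q=2^{\lceil\log s\rceil}$ elements, and fix distinct $x_1,\dots,x_s\in\F$. An index $i$ is a polynomial over $\F$ of degree less than $r\le s$, and $c_e(i)=i(x_e)$. Then $N=Q^r$, and the overlap is at most $r$.

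\begin{proof}[Proof of Theorem~\ref{thm:grid}(a)]
Let $\varphi$ be a 3-CNF formula with $\ell$ variables and at most $\ell$ clauses, adding unused variables if necessary. Replace each clause by $1-\prod(1-\text{literal})$, and let $\Pi$ be the product over the clauses. Take $s=\ell$, $\kappa=2$ and $D=4\ell$. Then $\deg\Pi\le3\ell$ and $\|\Pi\|_1\le9^\ell$, and $f_s$ is the number of satisfying assignments.

A probe tensor of $f_j$ has the form $\sum_{u\in\{0,1\}^\ell}F(i,u)$. The summand is zero unless $u_{j+1}=\dots=u_\ell=0$. In that case it evaluates $i$ at the points $x_e$, looks up the results in the seed, and evaluates $\Pi$.

Each seed table has at most $2\ell$ cells. So $F$ has a circuit of size $\ell^{c_1}$, where $c_1$ is an absolute constant that \emph{does not depend on $r$}. Supplying $j$ and $\sigma$ as constant inputs makes the wiring the same for all probe tensors. By Lemma~\ref{lem:circuit}, they are all networks of rank $2$ on one grid with $q=O(\ell^{2c_1})$ vertices.

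Now choose a constant $r$, depending on $C$, such that $N\ge\ell^r\ge C_1q^{2C}D^2$ for large $\ell$. Proposition~\ref{prop:main}, with $\alpha=S=q^C$, counts the satisfying assignments in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}(b)]
A promise problem with a randomized polynomial time algorithm is solved by a language in $\Sigma_2^p$. So assume that a language $\mathcal L\in\Sigma_t^p$ solves $\Exact(q^C)$.

Let $f$ be the permanent of an $\ell\times\ell$ matrix, and put $s=D=\ell^2$. The permanent is a sum, over $0/1$ matrices $u$, of a term that is easy to compute. As in part (a), its probe tensors are networks of rank $2$ on a grid whose size is a fixed polynomial in $\ell$. Choose a constant $r$ such that $N\ge400C_0q^{2C}$.

For each prime $p\in[4D,D^3]$, apply Lemma~\ref{lem:select} with
\[
Y(z)=\{-M,\dots,M\},\qquad\delta=0,\qquad\Delta=1,\qquad\beta=1/100.
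\]
Every point is active, and $\log K=O(D^2)$. By properties 1 and 2, there is a polynomial size program $g$, with oracle $\mathcal L$, such that $f(z)$ is the unique maximizer of $g(z,\cdot)$ for $99\%$ of the points. We take these programs as advice.

A maximizer can be found by binary search with a $\Sigma_{t+1}^p$ oracle. Lemma~\ref{lem:correct} then computes the permanent of every $0/1$ matrix, and its random coins can also be fixed as advice. By the theorems of Valiant and Toda \cite{Val79,Tod91}, $\mathrm{PH}\subseteq\mathrm P^{\Sigma_{t+1}^p}/\poly$. The Karp--Lipton theorem \cite{KL80}, relative to a $\Sigma_{t+1}^p$-complete oracle, now collapses the hierarchy.
\end{proof}

\section{The Lower Bound for Every Graph}\label{sec:eth}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Take the $w$ terminals and the load $\rho$ from Lemma~\ref{lem:route}, increasing $\rho$ if necessary so that $\rho\ge w$. Put
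\[
\lambda=w^2/\rho\le w,\qquad\gamma=x/\lambda.
\]
Then $\gamma w\ge x\ge1$. It suffices to show that $a\gamma$ is at least an absolute constant, so we may assume $\gamma\le1/400$.

We will count the satisfying assignments of a 3-CNF formula $\varphi$ with $\ell$ clauses in time $2^{O(a\gamma\ell)}$. Throughout, $G$ is fixed and $\ell$ is sufficiently large. The constants hidden in exponents are absolute.

\paragraph{Part 1: Distributing the formula.}
Assume that every variable occurs, and join consecutive occurrences of each variable by a wire. There are at most $3\ell$ wires, and each clause meets at most six.

Assign the clauses to the terminals independently and uniformly. The number of wires between two given terminals has mean at most $6\ell/w^2$ and variance $O(\ell)$. By Chebyshev's inequality, with probability $1-o(1)$ every pair shares at most $7\ell/w^2$ wires and every terminal has at most $2\ell/w$ clauses. Fix such an assignment.

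Let $b=\lceil\log\ell\rceil$, $\kappa=2^b$ and $t=\lceil7\ell/(w^2b)\rceil$. Pack the wires between each pair of terminals into $t$ words of $b$ bits, padding with bits that are required to be zero. There are $s=t\binom w2\le\ell$ words, and $tb=(7+o(1))\ell/w^2$.

For a terminal $v$, let $U_v$ be the following function of its $(w-1)t$ words. It counts the assignments to the variable occurrences at $v$ that satisfy the clauses at $v$ and are consistent with all wires at $v$. It is zero if a padding bit is nonzero. The table of $U_v$ can be computed in time $2^{O(\ell/w)}$, and the number of satisfying assignments of $\varphi$ is $\sum_u\prod_vU_v$.

\paragraph{Part 2: The polynomial.}
For $0\le u<\kappa$, let
\[
\Lambda_u(X)=(\kappa-1)!\prod_{\substack{0\le u'<\kappa\\u'\ne u}}\frac{X-u'}{u-u'}.
\]
This polynomial has integer coefficients, since the product of the denominators is $\pm u!\,(\kappa-1-u)!$. Define
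\[
\widehat U_v(z)=\sum_uU_v(u)\prod_e\Lambda_{u_e}(z_e),\qquad\Pi=\prod_v\widehat U_v,
\]
where $e$ ranges over the words at $v$ and $u$ over their values. Each word appears at two terminals. So $f_s$ is $((\kappa-1)!)^{2s}$ times the number of satisfying assignments.

We have $\deg\Pi\le2s\kappa=O(\ell^2)$ and $\log\|\Pi\|_1=O(\ell^2\log\ell)$, so we may take $D=\ell^3$. Evaluating $\Pi$ takes time $2^{O(\ell/w)}\le2^{O(\gamma\ell)}$.

\paragraph{Part 3: The design.}
Let $\F$ have $Q=2^{\lceil\ell/w^2\rceil}$ elements, and fix distinct $x_1,\dots,x_w\in\F$. Let $r=\lceil300\gamma w\rceil$, so that $r\le301\gamma w\le w$. An index is a tuple $i=(i_1,\dots,i_w)$ of polynomials over $\F$ of degree less than $r$. Thus
\[
N=Q^{rw},\qquad2^{300\gamma\ell}\le N\le2^{O(\gamma\ell)}.
\]

A word $e$ between terminals $v<v'$ is \emph{owned} by $v$. For such a word, set
\[
c_e(i)=(i_1(x_v),\dots,i_w(x_v)).
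\]
Two distinct indices differ in some component, so they give the same tuple at fewer than $r$ terminals. Each terminal owns at most $tw$ words. The overlap is therefore at most $m=rtw$, and
\[
D^m\le2^{3brtw}=2^{O(r\ell/w)}=2^{O(\gamma\ell)}.
\]

\paragraph{Part 4: Probe tensors are $G$-networks.}
Fix $j$ and a seed $\sigma$ with values below $D^3\le2^{9b}$. We describe a network on the terminals, in which terminal $v$ has the dangling index $i_v$.
\begin{itemize}
\item Terminal $v$ sends the field element $i_v(x_{v'})$ to each other terminal $v'$. After this, each terminal knows $c_e(i)$ for all words $e$ that it owns.
\item For each word $e>j$, its owner sends $\sigma_e(c_e(i))$ to the other endpoint.
\item Each word $e\le j$ is a free index in $\{0,\dots,\kappa-1\}$, shared by its two endpoints.
\end{itemize}
The tensor at $v$ is $\widehat U_v$, evaluated at its words, times the indicator that its outgoing messages follow these rules. Given $i$ and the free indices, exactly one setting of the messages follows all the rules. So the network represents the probe tensor of $f_j$.

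Each pair of terminals shares at most $2\lceil\ell/w^2\rceil+9tb\le66\ell/w^2$ bits. Route these bits as described after Lemma~\ref{lem:route}, and merge terminals placed at the same vertex. After padding with zeros, every probe tensor is a $G$-network with
\[
k=2^{\lceil70\ell/\lambda\rceil},\qquad n=Q^{r\lfloor\sqrt{2w}\rfloor}.
\]

\paragraph{Part 5: Running time.}
We have $k^x=2^{(70+o(1))\gamma\ell}$. Since $w\ge32a^2$, we also have $n^{2a}\le Q^{rw/2}=N^{1/2}$. For $S=n^ak^x$, this gives
\[
C_1S^2D^2\le N^{1/2}\,2^{(140+o(1))\gamma\ell}\le N.
\]
So Proposition~\ref{prop:main} applies. It makes $2^{O(\gamma\ell)}$ queries, each of length $2^{O(\gamma\ell)}$, and the assumed algorithm answers each in time $2^{O(a\gamma\ell)}$.

Randomized ETH therefore forces $a\gamma\ge c'$ for an absolute constant $c'>0$. Equivalently, $x\ge c'w^2/(a\rho)$. Both claims follow from the bounds on $\rho$ in Lemma~\ref{lem:route}.
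\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
By \eqref{eq:cc}, condition 2 says that $\cc$ is bounded on $\mathcal C$. An algorithm as in condition 1 satisfies the hypothesis of Theorem~\ref{thm:eth} on each fixed $G\in\mathcal C$ and for large $k$, with $a$ and $x$ independent of $G$. The proof of that theorem uses only large $k$, so $\cc$ is bounded.

For the converse, \cite{MWZ22} obtains $\alpha=1+\eps$ when arithmetic operations have unit cost. The following known argument suffices in the bit model. A contraction order \cite{MS08} gives a binary tree of at most $2q$ vertex sets $X$, each with at most $w'=O(\cc(G))$ edges leaving it. Let $t_X$ be the Frobenius distance from the unfolding of $A$ along $X$ to the matrices of rank $k^{w'}$. Then $t_X\le\OPT_{G,k}(A)$.

The hierarchical SVD \cite{Gra10} gives a tree network of size $S=O(qnk^{3w'})$ with squared error at most $\sum_Xt_X^2$. Hence
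\[
\err_S(A)^2\le\sum_Xt_X^2\le2q\,\OPT_{G,k}(A)^2.
\]
Each unfolding has at most $\nnz(A)$ nonzero rows and columns. So in polynomial time we can approximate the sum to within $\tau^2/2$, or test it for zero when $\tau=0$. This solves $\Gap(2\sqrt q,S)$.
\end{proof}

\section{Hardness of Finding a Network}\label{sec:search}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Suppose each output bit of the generator depends on at most $d$ input bits. View its output as $n$ blocks of $n$ bits, and fix an integer $t>2+2Cd_0(2d+6)$.

Following \cite{GGM86}, let $X_\emptyset\in\{0,1\}^n$ be uniform. Let $X_{i_1\dots i_j}$ be block $i_j$ of the output of the generator on $X_{i_1\dots i_{j-1}}$. Define $A(i_1,\dots,i_t)=(-1)^y$, where $y$ is the first bit of $X_{i_1\dots i_t}$. A hybrid argument over the polynomially many calls to the generator shows that $A$ is indistinguishable from a uniform sign tensor with $N=n^t$ entries.

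Bit $u$ of $X_{i_1\dots i_j}$ is a function of $(i_j,u)$ and of $d$ bits of $X_{i_1\dots i_{j-1}}$. The locations of those bits are also functions of $(i_j,u)$. Unrolling this recursion gives a circuit for $A$ whose wires carry values in $[n]$ and whose gates are lookup tables. With explicit copy gates, each gate meets at most $d+3$ wires. The number $\nu$ of gates depends only on $t$ and $d$.

Place gate $v$ at position $(v,v)$ of the $\nu\times\nu$ grid. Route a wire from $v$ to $v'$ along row $v$ and then along column $v'$. Each grid vertex lies on at most $2d+6$ wires. By the grid minor theorem \cite{RS86}, there is $w_0$ such that every $G$ with $\tw(G)\ge w_0$ contains this grid as a minor. Routing the wires through the branch sets shows that $A$, padded with zeros, is a $G$-network of rank $k=n^{2d+6}$.

Suppose the algorithm in the theorem exists. Given a sign tensor, run it and contract its output $B$. This takes polynomial time because $G$ is fixed. Accept if $\|A-B\|_F<\sqrt N/2$.

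The pseudorandom tensor is accepted with probability at least $2/3$. Any output has size at most $S=O_G(nk^{Cd_0})$, and $N\ge C_0S^2$ for large $n$ by the choice of $t$. By Lemma~\ref{lem:random} with $\Delta=2$, a uniform sign tensor is accepted with probability at most $1/12$. This contradicts indistinguishability.
\end{proof}

\end{document}
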